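\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\ctop}{c_{\mathrm{top}}}
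\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}

\title[Negative BPS numbers and Halphen's bound]{Negative BPS numbers of projective three-space and Halphen's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the BPS numbers $n_{g,d}$ of $\PP^3$, which are the virtual numbers of curves of genus $g$ and degree $d$ through $2d$ points, can be negative. For example, $n_{54,21}=-78$.
For $d=k^2-k+c$ with $k\geq5$ and $1\leq c\leq k/4$, we show that the largest genus with $n_{g,d}\neq0$ is Halphen's bound for curves lying on no surface of degree less than $k$, and we give a closed formula for the BPS number in that genus.
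As an application, negative BPS numbers occur in a set of degrees of positive density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counting space curves through given points is a classical problem of enumerative geometry. Curves of degree $d$ in $\PP^3$ are expected to move in $4d$ dimensions whatever their genus, so one expects finitely many of them through $2d$ general points. Gromov-Witten theory computes these numbers in genus zero \cite{KoM} and in genus one \cite{Get}.

Let $N_{g,d}$ be the genus $g$, degree $d$ Gromov-Witten invariant of $\PP^3$ with $2d$ point insertions. Pandharipande \cite{Pan} computed the contribution to $N_{g,d}$ of a curve of lower genus. Removing these contributions defines the \emph{BPS numbers} $n_{g,d}$:
\begin{equation}\label{eq:bps}
\sum_{g\geq0}N_{g,d}\,u^{2g-2+4d}=\sum_{g\geq0}n_{g,d}\Big(2\sin\frac u2\Big)^{2g-2+4d}.
\end{equation}
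He showed that $n_{g,d}$ is the actual number of curves when $g\leq2$. He also pointed out that its meaning in higher genus is unclear, since space curves can move in families of excess dimension. Zinger \cite{Zin} proved that $n_{g,d}$ is a \emph{signed} count of embedded pseudoholomorphic curves for a generic almost complex structure. Doan and Walpuski \cite{DW} proved that, for fixed $d$, it vanishes for $g\gg0$.

These results leave two basic questions open. Is $n_{g,d}$ always non-negative, as a number of curves would be? And what is the last non-zero term in a given degree? In this paper we answer the first question in the negative. We do so by answering the second for a set of degrees of density $1/8$.

\subsection*{Main results}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $k\geq5$ and $1\leq c\leq k/4$ be integers, and put
$$
d=k^2-k+c,\qquad G=\frac{(2k-5)d+c^2}{2}+1 .
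$$
Then $n_{g,d}=0$ for all $g>G$, and
$$
n_{G,d}=(-1)^{\binom{k-c-2}{2}}\,I(k,c),
$$
where $I(k,c)$ is the positive integer given in Definition \ref{def:I}. For $c=1$ it is $\binom{2k}{3}-2d$.
\end{theorem}

The integer $G$ is Halphen's bound, proved by Gruson and Peskine \cite{GrP}: it is the maximal genus of an integral curve of degree $d$ lying on no surface of degree less than $k=\lceil\sqrt d\,\rceil$.

\begin{corollary}[Corollary \ref{cor:neg}]
The BPS numbers of $\PP^3$ with point insertions are not all non-negative. We have $n_{54,21}=-78$, and the set of degrees $d$ for which some $n_{g,d}$ is negative has lower density at least $1/16$.
\end{corollary}

So the signs in Zinger's theorem cannot be removed by any choice of generic almost complex structure, and there is no general formula for $n_{g,d}$ as a count of objects with non-negative multiplicities. We do not determine the last non-zero term in the remaining degrees, and we do not claim that $21$ is the smallest degree with a negative BPS number.

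The proof has three parts. By the GW/DT correspondence, the last BPS number is an integral over a Hilbert scheme. We first show that, for point insertions, this integral does not change across the walls of tilt stability above an explicit line (Theorem \ref{thm:wall}). We then show that the moduli space at that line is a smooth tower of Grassmann bundles, and compute its virtual class (Proposition \ref{prop:integral}). The sign comes from the rank of the obstruction bundle. Finally, we identify $I(k,c)$ with a count on a quartic surface, and prove that it is positive by specializing points to a plane section (Theorem \ref{thm:pos}).

\subsection*{Relation with previous results}
Genus bounds and extremal BPS numbers for certain Calabi-Yau threefolds were obtained from tilt stability in \cite{LR,AFKPS}. There the vanishing holds because the moduli spaces are empty. Our situation is different. For large $d$, a curve of degree $O(d^{2/3})$ already passes through the $2d$ points, and adding a plane curve gives arithmetic genus of order $d^2$, far above $G$.

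General wall-crossing formulas for virtual classes were developed by Mochizuki \cite{Moc} and Joyce \cite{Joy}, and for tilt stability on Fano threefolds by Karpov and Moreira \cite{KM}. We need only a vanishing statement, which we prove directly using Thaddeus' master space \cite{Tha} and Mochizuki's device of adding a flag. Our analysis of the last wall follows the method of Macr\`i and Schmidt \cite{MS} and uses Schmidt's classification of extremal rank two sheaves \cite{Sch2}. The idea of restricting sheaves on a Fano threefold to an anticanonical surface goes back to Tyurin and Thomas (see \cite{Tho}). The specialization argument is an instance of Hirschowitz's Horace method \cite{Hir}.

\subsection*{Organization of the paper}
Section \ref{sec:2} recalls the GW/DT correspondence and tilt stability. In Section \ref{sec:3} we prove the invariance under wall-crossing. In Section \ref{sec:4} we classify the extremal sheaves and compute their contribution. Section \ref{sec:5} shows that this contribution is non-zero and completes the proofs. Appendix \ref{sec:app} contains numerical computations.

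\subsection*{Notations}
We work over $\CC$, with rational Chow groups. Chern characters on $\PP^3$ are written as vectors of numbers, and $\ch^\beta$ is the Chern character formally twisted by $\cO(-\beta)$. The \emph{degree} of a sheaf of rank zero is its $\ch_1$. We put $\Delta=\ch_1^2-2\ch_0\ch_2$, so that by Riemann-Roch
\begin{equation}\label{eq:chi}
\chi(E,E)=\ch_0(E)^2-2\Delta(E).
\end{equation}
Projective and Grassmann bundles parametrize subspaces. For a family $\cE$ of rank one sheaves and a point $p\in\PP^3$, we put $\pt=c_2(\cE|_p)$, where the restriction is derived. This class does not change when $\cE$ is twisted by a line bundle from the base.

\section{BPS numbers and tilt stability}\label{sec:2}

\subsection{The GW/DT correspondence}
Let $d\geq1$ and $e$ be integers, and put $v=(1,0,-d,e)$. The ideal sheaves of class $v$ are those of the curves $C$ of degree $d$ with $\chi(\cO_C)=2d-e$. Their Hilbert scheme has a virtual class of dimension $4d$. Let $\DT_{d,e}$ be the integral of $\pt^{2d}$ against it. With $M(q)$ the MacMahon function, put
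$$
Z_d(q)=M(-q)^{20}\sum_e\DT_{d,e}\,q^{2d-e},\qquad
C_d(q)=\sum_g n_{g,d}\,q^{1-g}(1+q)^{2g-2+4d}.
$$
The second sum is finite by \cite{DW}. The GW/DT correspondence with primary insertions \cite{MNOP} holds for $\PP^3$ by \cite{MOOP}. Under $-q=\exp(iu)$, and in view of \eqref{eq:bps}, it reads
\begin{equation}\label{eq:mnop}
1+\sum_{d\geq1}Z_d(q)\frac{t^d}{(2d)!}=\exp\Big(\sum_{d\geq1}C_d(q)\frac{t^d}{(2d)!}\Big).
\end{equation}

\subsection{Tilt stability}
We refer to \cite{BMT,BMS} and \cite[Section 2]{Sch2} for the following facts. Let $\Coh^b$ be the tilt of $\Coh(\PP^3)$ at slope $b$. For $w>b^2/2$, tilt stability on $\Coh^b$ is defined by the slope
$$
\nu_{b,w}=\frac{\ch_2-w\ch_0}{\ch_1-b\ch_0}.
$$
In the usual coordinates, $b=\beta$ and $w=(\alpha^2+\beta^2)/2$. The walls for a fixed class are locally finite. An object which is (semi)stable of finite slope $\nu$ at $(b,w)$ remains so along the whole open chord of the parabola $w=b^2/2$ which has slope $\nu$ and passes through $(b,w)$. A slope-stable torsion-free sheaf in $\Coh^b$ is stable for $w\gg0$.

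Fix $v=(1,0,-d,e)$. For $s>\sqrt{2d}$, let $\ell_s$ be the chord $w=-d-sb$. It lies over the interval $-x<b<-y$, where
$$
y<x\quad\text{are the roots of}\quad t^2-2st+2d .
$$
We say that $A$ is \emph{semistable on $\ell_s$} if it is semistable of slope $-s$ at the points of $\ell_s$. In that case
\begin{equation}\label{eq:online}
\ch_2(A)+s\ch_1(A)+d\ch_0(A)=0,\quad \ch_1(A)+y\ch_0(A)\geq0,\quad \ch_1(A)+x\ch_0(A)\geq0 .
\end{equation}
Macr\`i's inequality \cite{Mac}, applied at $b=-s$, says that
\begin{equation}\label{eq:bmt}
\delta_s(A):=\tfrac16(s^2-2d)\ch_1^{-s}(A)-\ch_3^{-s}(A)\geq0 .
\end{equation}
The function $\delta_s$ is additive, and $\delta_s(v)=\frac23sd-e$.

An object is strictly semistable on $\ell_s$ if and only if it is an extension of two non-zero objects which are semistable on $\ell_s$. We call $s$ \emph{regular} if there is no such object of class $v$. For regular $s$, let $M_s(v)$ be the moduli space of objects of class $v$ which are stable on $\ell_s$. For $s\gg0$ it is the Hilbert scheme.

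\begin{proposition}[{\cite[Section 3]{MS}, \cite[Section 2 and Theorem 3.1]{Sch2}}]\label{prop:bounds}
Let $A$ be tilt-semistable of finite slope. Then $\Delta(A)\geq0$, and the following hold.
\begin{enumerate}
\item If $\ch(A)=(1,0,-\gamma,e')$ or $(-1,0,\gamma,e')$, then $e'\leq\gamma(\gamma+1)/2$. If $\ch(A)=(-1,0,0,0)$, then $A\cong\cO[1]$.
\item If $A$ has rank zero and degree $a$, then $\ch_3(A)\leq a^3/24+\ch_2(A)^2/(2a)$.
\item If $A$ has rank two, $c_1(A)=-1$ and $c_2(A)=c$, then $c\geq1$ and $c_3(A)\leq c^2$. Suppose that equality holds. If $c=1$, then $A$ is the cone of a map $\cO(-2)\to\cO(-1)^3$. If $c\geq2$, then there is an exact sequence $0\to\cO(-1)^2\to A\to\cO_\Pi(-c)\to0$ for some plane $\Pi$.
\end{enumerate}
\end{proposition}

\section{Point insertions and wall-crossing}\label{sec:3}

In this section $d\geq1$ and $e$ are arbitrary. Put $s_0=\frac32\sqrt d$. The conditions $s>s_0$, $x>2y$ and $y<\sqrt d$ are equivalent.

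\subsection{Semistable objects above $s_0$}

\begin{lemma}\label{lem:sheaf}
Let $s>s_0$, and let $E$ be of class $v$ and semistable on $\ell_s$.
\begin{enumerate}
\item If a filtration of $E$ has all its factors semistable on $\ell_s$, then these factors are sheaves. In particular, $E$ is a sheaf.
\item We have $\Ext^3(E,E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A factor $A$ lies in $\Coh^b$ for all $b\in(-x,-y)$. So $\mathcal H^0(A)$ has slopes $\geq-y$, and $\mathcal H^{-1}(A)$ is torsion-free with slopes $\leq-x$. Hence
$$
\ch_1(A)+y\ch_0(A)\geq(x-y)\rk\mathcal H^{-1}(A).
$$
The left-hand sides add up to $y<x-y$. Thus $\mathcal H^{-1}(A)=0$.

(2) By Serre duality, we have to exclude a non-zero map $f:E\to E(-4)$. Let $T$ be the torsion subsheaf of $E$. Since $E/T$ has slope $\geq-y$, we have $\ch_1(T)\leq y$. The map $E/T\to(E/T)(-4)$ induced by $f$ is zero, so $Q=\operatorname{im}f$ satisfies $Q(4)\subset T$. As $Q(4)$ is a subobject of $E$ in $\Coh^b$, we get $\nu(Q)+4\leq-s$. On the other hand, the torsion-free quotient of $\ker f$ has slope at least $-\ch_1(Q)-\ch_1(T)\geq-2y$. So for $-x<b<-2y$ we have $\ker f\in\Coh^b$, and $Q$ is a quotient of $E$ in $\Coh^b$. This gives $\nu(Q)\geq-s$, a contradiction.
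\end{proof}

Tilt stability does not give good moduli spaces on its walls, so we perturb it to Bridgeland stability.

\begin{lemma}\label{lem:path}
Let $s_0<s_-<s_+$, with $s_\pm$ regular. There is a path $\sigma_s$, $s\in[s_-,s_+]$, of Bridgeland stability conditions with the following properties.
\begin{enumerate}
\item The $\sigma_{s_\pm}$-semistable objects of class $v$ are those of $M_{s_\pm}(v)$, and they are stable.
\item If $E$ is $\sigma_s$-semistable of class $v$, then there is $s'>s_0$ such that all stable factors of $E$ are sheaves which are semistable on $\ell_{s'}$.
\item Strictly semistable objects of class $v$ occur for only finitely many $s$. For such an $s$, the objects which are stable just after (resp. just before) $s$ are the $\sigma_s$-semistable objects having no rank zero subobject (resp. quotient) of the same phase.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_{s,\epsilon}$ be the stability condition of \cite{BMT,Mac,BMS} with $\beta=-s$, $\alpha^2=s^2-2d-2\epsilon$ and central charge
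$$
Z=-\ch_3^\beta+\theta\alpha^2\ch_1^\beta+i\big(\ch_2+s\ch_1+(d+\epsilon)\ch_0\big).
$$
Here $\epsilon\geq0$ is small, and $\theta>1/6$ is so large that $\operatorname{Re}Z(v)>0$ throughout. We have $\operatorname{Im}Z(v)=\epsilon$, and we consider semistable objects of class $v$ with phase in $[0,\frac12)$. We take $\sigma_s=\sigma_{s,\epsilon}$ for a sufficiently small $\epsilon>0$. Then (1) is \cite[Theorem 6.1]{Sch1}.

By the support property, only finitely many classes of stable factors occur in this compact family. Moreover, every point $(s',0)$ has a neighborhood on which all stable factors of semistable objects of class $v$ are $\sigma_{s',0}$-semistable of phase $0$. By compactness, such neighborhoods cover the path when $\epsilon$ is small. By the construction of the heart, a $\sigma_{s',0}$-semistable object $A$ of phase $0$ lies in a triangle $A'\to A\to T[-1]$, where $A'$ is zero or semistable on $\ell_{s'}$ and $T$ is a sheaf of dimension zero. For $\sigma_s$, our factors have positive phase, whereas $T[-1]$ is semistable of phase $0$. Hence $T=0$. Together with Lemma \ref{lem:sheaf}, this proves (2).

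By (2), a proper subobject of the same phase either has rank zero or has a quotient of rank zero. Let $Q$ be such a rank zero object, of degree $a>0$ and with $\ch_2(Q)=-s'a$. The difference between its phase and that of $v$ has the sign of
$$
a(s-s')\operatorname{Re}Z(v)-\epsilon\operatorname{Re}Z(Q).
$$
For small $\epsilon$, this function of $s$ has at most one zero on $[s_-,s_+]$, and it is increasing there. This proves (3).
\end{proof}

By \cite{PT,AHLH} (see also \cite[Theorem 21.24]{BLMNPS}), the stack of $\sigma_s$-semistable objects of class $v$ is of finite type and has a proper good moduli space. We always equip these objects with a trivialization of the determinant, which removes the scalar automorphisms. By Lemma \ref{lem:sheaf}(2), the resulting derived stack, with tangent complex $R\Hom(E,E)_0[1]$, is quasi-smooth. Its virtual dimension is $4d$ by \eqref{eq:chi}. In particular, for regular $s>s_0$, the space $M_s(v)$ is proper and has a virtual class of dimension $4d$.

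\subsection{Vanishing of the wall-crossing terms}

\begin{theorem}\label{thm:wall}
For every regular $s>s_0$ we have
$$
\DT_{d,e}=\int_{[M_s(v)]^{\vir}}\pt^{2d}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:path}, it suffices to cross one wall of the path. Let $\fM$ be the stack of semistable sheaves at the wall, $M$ its good moduli space, and $\fM_\pm\subset\fM$ the two adjacent moduli spaces.

\emph{Step 1: adding a flag.}
For $N\gg0$, the spaces $H^0(E(N))$ form a vector bundle of some rank $\rho$ on $\fM$, and automorphisms act faithfully on its fibers. Its frame bundle is affine over $M$, so geometric invariant theory applies relative to $M$. Let $\cL$ be the determinant of cohomology of the derived restriction of the universal sheaf to a fixed line. Scaling a rank zero summand of degree $a$ acts on $\cL$ with weight $a>0$. By the Hilbert-Mumford criterion and Lemma \ref{lem:path}(3), the semistable loci of $\cL$ and $\cL^{-1}$ are $\fM_+$ and $\fM_-$ in some order, and they consist of stable points.

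Let $\fF\to\fM$ be the bundle of complete flags in $H^0(E(N))$, with graded line bundles $\cL_1,\dots,\cL_\rho$. Choose a relatively ample line bundle $\cA=\bigotimes_j\cL_j^{w_j}$ with weights so general that
\begin{equation}\label{eq:generic}
a'\sum_{j\in J}w_j\neq a\sum_{j\in J'}w_j
\end{equation}
for all disjoint non-empty sets $J,J'$ and all integers $1\leq a,a'\leq\sqrt d$. For $r\gg0$, the semistable loci of $\cA\otimes\cL^{\pm r}$ are the preimages $\fF_+$ and $\fF_-$ of $\fM_+$ and $\fM_-$ \cite[Theorem 2.1]{Rei}.

\emph{Step 2: the master space.}
Let $\cW$ be the semistable locus of $\cO(1)$ on the $\PP^1$-bundle
$$
\operatorname{Proj}\operatorname{Sym}\big((\cA\otimes\cL^{r})\oplus(\cA\otimes\cL^{-r})\big)\longrightarrow\fF .
$$
It meets the two distinguished sections in $\fF_+$ and $\fF_-$, and it has a good moduli space which is projective over $M$. We claim that its stabilizers are finite.

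Consider a point of $\cW$ off the two sections. The endomorphisms of the underlying flagged sheaf form an algebra of triangular matrices. So the automorphisms of determinant one form a semidirect product of a unipotent group and a torus $(\CC^*)^l$. The torus comes from a decomposition $E=E_0\oplus Q_1\oplus\dots\oplus Q_l$ compatible with the flag, where $Q_i$ has rank zero and degree $a_i$. We have $1\leq a_i<\sqrt d$ by Lemma \ref{lem:path}(2) and \eqref{eq:online}. Let $J_i\neq\emptyset$ index the graded pieces of the flag which belong to $Q_i$. The stabilizer of our point is the subgroup acting trivially on $\cL^{2r}$. By semistability, its one-parameter subgroups act trivially on $\cA$. Hence $a_i^{-1}\sum_{j\in J_i}w_j$ is independent of $i$, and $l\leq1$ by \eqref{eq:generic}. The identity component of the stabilizer is therefore unipotent.

Closed points of $\cW$ have reductive stabilizers, which must then be finite. By semicontinuity, all stabilizers are finite. Thus $\cW$ is a proper quasi-smooth Deligne-Mumford stack, of virtual dimension $4d+\binom\rho2+1$.

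\emph{Step 3: localization.}
Let $\CC^*$ act on the fibers of the $\PP^1$-bundle, with equivariant parameter $z$. The class
$$
\Gamma=\pt^{2d}\,\ctop(T_{\fF/\fM})
$$
has degree less than the virtual dimension of $\cW$, so its equivariant integral is zero. We apply virtual localization \cite{GP,CKL}. Up to a common sign, the two sections contribute
$$
\frac{\rho!}{z}\Big(\int_{[\fM_+]^{\vir}}\pt^{2d}-\int_{[\fM_-]^{\vir}}\pt^{2d}\Big).
$$
It remains to show that $\Gamma\cap[\cZ]^{\vir}=0$ for every other fixed component $\cZ$.

\emph{Step 4: the other fixed components.}
At a point of $\cZ$, the automorphisms of the flagged sheaf act non-trivially on $\cL$. By Step 2 they form a group $\CC^*$. So $E=E_0\oplus Q$, where both summands are flagged and have only scalar endomorphisms as flagged sheaves. Let $\cZ_0$ and $\cZ_1$ be the moduli spaces of such flagged sheaves modulo scalars. They are quasi-smooth at these points by Lemma \ref{lem:sheaf}(2).

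A finite cover of $\CC^*$ acts on the universal sheaf $\cE_0\oplus\cQ$ over $\cZ$ by scaling $\cQ$. The fixed part of the tangent complex is obtained by discarding the terms which mix the two summands, and in it the $\PP^1$-direction cancels the scalars of $Q$. Hence $\cZ\to\cZ_0\times\cZ_1$ is \'etale, and $[\cZ]^{\vir}$ is the pullback of $[\cZ_0]^{\vir}\times[\cZ_1]^{\vir}$.

Both summands are semistable on some $\ell_{s'}$ with $s'>s_0$. Let $a$ be the degree of $Q$, and write $\Delta(E_0)=2\gamma$ with $\gamma\in\ZZ$. By \eqref{eq:online}, $d-\gamma=s'a-a^2/2$. Since $s'>\frac32\sqrt d>\frac32a$, we obtain
\begin{equation}\label{eq:key}
d\geq\gamma+a^2+1 .
\end{equation}
Let $T_i$ be the tangent bundle along the flag variety on $\cZ_i$. Then $\ctop(T_0)\ctop(T_1)$ divides $\ctop(T_{\fF/\fM})|_\cZ$. By \eqref{eq:chi}, the cycles $\ctop(T_0)\cap[\cZ_0]^{\vir}$ and $\ctop(T_1)\cap[\cZ_1]^{\vir}$ have dimensions $4\gamma$ and $2a^2+1$ respectively.

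Write $\pt|_\cZ=\pt_0+\pt_1$, where
$$
\pt_0=c_2(\cE_0|_p),\qquad \pt_1=c_1(\cE_0|_p)c_1(\cQ|_p)+c_2(\cQ|_p).
$$
The class $\pt_0$ is pulled back from $\cZ_0$. Up to a twist by an equivariant $\mathbb Q$-line bundle, the Chern character of $\cQ|_p$ is pulled back from $\cZ_1$. As $\cQ|_p$ has rank zero, $\pt_1$ lies in the ideal generated by classes of positive degree on $\cZ_1$. So the term $\pt_0^{2d-j}\pt_1^{j}$ of $\pt^{2d}$ contributes zero unless $2d-j\leq2\gamma$ and $j\leq2a^2+1$. These two inequalities contradict \eqref{eq:key}.
\end{proof}

Letting $s$ tend to $s_0$ and using \eqref{eq:bmt}, we get an auxiliary estimate, which will serve to discard disconnected curves:
\begin{equation}\label{eq:rough}
\DT_{d,e}=0\qquad\text{for }e>d^{3/2}.
\end{equation}

\section{Extremal sheaves and their virtual count}\label{sec:4}

Throughout this section, $k\geq5$ and $1\leq c\leq k/4$. We put
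$$
d=k^2-k+c,\qquad m=2k-1,\qquad e_0=\frac{md+c^2}{2},\qquad s_1=\frac m2+\frac dm .
$$
Since $\sqrt d<m<2\sqrt d$, we have $s_1<s_0$.

\subsection{The last wall}
We call a sheaf $F$ \emph{extremal} if it has a resolution
\begin{equation}\label{eq:F}
0\longrightarrow\cO(-c)\xrightarrow{(B_1,B_2,L)}\cO^2\oplus\cO(1-c)\longrightarrow F\longrightarrow0,
\end{equation}
where $L\neq0$ is a linear form and the forms $B_1,B_2$ of degree $c$ are linearly independent modulo $L$. The three forms vanish together in codimension at least two, so $F$ is torsion-free. We have $c_1(F)=1$, $c_2(F)=c$, $c_3(F)=c^2$ and $\Hom(F,\cO)=0$. In particular, $F$ is slope-stable.

\begin{lemma}\label{lem:last}
Let $e\geq e_0$ and $s\leq s_0$. Suppose that two non-zero objects are semistable on $\ell_s$ and that their classes add up to $v$. Then $e=e_0$ and $s=s_1$, and the two objects are $\cO(-m)[1]$ and $F(-k)$ with $F$ extremal.
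\end{lemma}

\begin{proof}
Put $\mu=k-\frac12$ and $\bar c=c-\frac14$. Then $d=\mu^2+\bar c$, $\bar c<\mu/4$ and $\sqrt d<\mu+\bar c/(2\mu)$. By \eqref{eq:bmt} we have $s\geq3e/(2d)$. Therefore
\begin{equation}\label{eq:window}
\frac{3m}4<s<\frac{3m+1}4 .
\end{equation}
The first inequality makes $t^2-2st+2d$ negative at $t=k$ and at $t=2k-2$. Hence
\begin{equation}\label{eq:xy}
y<k,\qquad x>2k-2 .
\end{equation}
If $A$ is one of the two objects, then \eqref{eq:online}, applied to both, gives
$$
(x-y)\ch_0(A)\geq-\big(\ch_1(A)+y\ch_0(A)\big)\geq-y .
$$
So $\ch_0(A)>-k/(k-2)>-2$, and the ranks are $\{0,1\}$ or $\{-1,2\}$.

\medskip
\textbf{Case (1): ranks $0$ and $1$.}
Let $Q$ be the object of rank zero and $a$ its degree. Then $1\leq a\leq y<k$ and $\ch_2(Q)=-sa$. We exclude every value of $a$.

Suppose that $a\leq2$. Since $\ch_2(Q)\in a^2/2+\ZZ$, we get $s\in\frac12\ZZ$. This contradicts \eqref{eq:window}.

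Suppose that $3\leq a\leq k-2$. Proposition \ref{prop:bounds}(2) gives $\delta_s(Q)\geq a(4s^2-8d-a^2)/24$, and $\delta_s(v)\geq\delta_s(Q)$ by \eqref{eq:bmt}. Thus
$$
e\leq\frac{2sd}3-\frac{a(4s^2-8d-a^2)}{24}\leq d^{3/2}-\frac{a(d-a^2)}{24},
$$
because the middle expression increases with $s$ for $s\leq s_0$. By concavity in $a$, and since $d\geq k^2-k+1$,
$$
a(d-a^2)\geq\min\{3k^2-3k-24,\ 3k^2-9k+6\}=3k^2-9k+6 .
$$
On the other hand,
$$
d^{3/2}-e_0<\frac{d\bar c}{2\mu}-\frac{c^2}2<\frac{\bar c(\mu-\bar c)}2=\frac{\mu^2-(k-2c)^2}{8}.
$$
We have $(k-2c)^2\geq2k-1$: for $k\geq8$ use $k-2c\geq k/2$, and for $5\leq k\leq7$ use $c=1$. So $24(d^{3/2}-e_0)<3k^2-9k+4$. It follows that $e<e_0$, a contradiction.

Suppose that $a=k-1$, so that $d=a^2+a+c$. Write $2(c+t)$ for the discriminant of the rank one object. By \eqref{eq:online}, $s=\frac32a+1-t/a$, so \eqref{eq:window} says that $0<t<a/4$. Parts (1) and (2) of Proposition \ref{prop:bounds} give
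\begin{align*}
e&\leq\Big(-\frac{a^3}6+a(c+t)+\frac{(c+t)(c+t+1)}2\Big)+\Big(\frac{a^3}{24}+\frac{s^2a}2\Big)\\
&=e_0+\frac t2\Big(\frac{tk}a+2c-k\Big)<e_0 ,
\end{align*}
again a contradiction.

\medskip
\textbf{Case (2): ranks $-1$ and $2$.}
Let $A'$ be the object of rank $-1$ and $A$ the object of rank $2$. By \eqref{eq:online}, $x\leq\ch_1(A')\leq2y$, so $\ch_1(A')=m$ by \eqref{eq:xy}. Write $\ch(A'(m))=(-1,0,\gamma,e')$, where $\gamma\geq0$ is an integer. Then $s=m/2+(d-\gamma)/m$, and \eqref{eq:window} gives $\gamma\leq c-1$. The object $A(k-1)$ has $c_1=-1$ and $c_2=c+\gamma$. By Proposition \ref{prop:bounds},
\begin{align*}
e=\frac{m(d-\gamma)}2+e'+\frac{c_3(A)}2&\leq\frac{m(d-\gamma)+\gamma(\gamma+1)+(c+\gamma)^2}2\\
&=e_0+\gamma(\gamma+c+1-k).
\end{align*}
Since $\gamma+c+1\leq2c<k$, we conclude that $\gamma=e'=0$, $c_3(A)=c^2$, $e=e_0$ and $s=s_1$. By the same proposition, $A'\cong\cO(-m)[1]$, and either $A(k)$ is extremal or $\cO(-k)$ is a direct summand of $A$. In the latter case $k$ would be a root of $t^2-2st+2d$, contrary to \eqref{eq:xy}.
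\end{proof}

\subsection{The moduli space}
Isomorphism classes of extremal sheaves are parametrized by a smooth projective variety $Y$ with a universal family, as follows.

If $c=1$, then $F$ is determined by the point where its three linear forms vanish. So $Y=\PP^3$, and the universal family is the cokernel of $\cO(-1)\to R\otimes\cO$, where $R$ is the universal quotient bundle on $Y$.

If $c\geq2$, then $H^0(F)=\CC^2$, and $F$ is an extension $0\to\cO^2\to F\to\cO_\Pi(1-c)\to0$ with $\Pi=\{L=0\}$. Giving $F$ is the same as giving $\Pi$ and a $2$-dimensional subspace of $\Ext^1(\cO_\Pi(1-c),\cO)\cong H^0(\cO_\Pi(c))$. So $Y=\Gr(2,K)$, where $K$ is the bundle on the dual projective space with fibers $H^0(\cO_\Pi(c))$. Let $U$ be the dual of the tautological subbundle. The universal family has class
\begin{equation}\label{eq:univ}
U\otimes\cO+\cO(H)\otimes\cO(1-c)-\cO(-c).
\end{equation}
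In both cases, $H$ denotes the hyperplane class of the underlying $\PP^3$ of parameters.

Let $W$ be the bundle on $Y$ with fibers $H^0(F(k-1))$. Put $X=\PP(W)$ and $\xi=c_1(\cO_X(1))$. A point of $X$ defines a sheaf $E$ of class $(1,0,-d,e_0)$ by
\begin{equation}\label{eq:E}
0\longrightarrow\cO(-m)\longrightarrow F(-k)\longrightarrow E\longrightarrow0 .
\end{equation}

\begin{proposition}\label{prop:moduli}
Let $s>s_0$ be sufficiently close to $s_0$. Then $M_s(v)$ is empty for $e>e_0$, and $M_s(v)\cong X$ for $e=e_0$.
\end{proposition}

\begin{proof}
Let $e\geq e_0$ and $E\in M_s(v)$. By \eqref{eq:bmt}, $E$ is not semistable on $\ell_{3m/4}$. So it is strictly semistable on some $\ell_{s'}$ with $s'\leq s_0$. By Lemma \ref{lem:last}, $e=e_0$. Since $E$ is a sheaf, $\cO(-m)[1]$ is not a subobject of $E$. Hence $E$ has the form \eqref{eq:E}.

Conversely, let $F$ be extremal. The sheaf $F(-k)$ is an extension of $\cO_\Pi(1-k-c)$ by $\cO(-k)^2$. Both are semistable of the same slope on the chord over $(-k-2c+1,-k)$, and this chord lies below $\ell_{s_1}$ by \eqref{eq:xy}. Thus, on the vertical line $b=-k-\frac12$, the sheaf $F(-k)$ is semistable at a point below $\ell_{s_1}$, and it is stable for $w\gg0$. Slopes are affine functions of $w$, so $F(-k)$ is stable on $\ell_{s_1}$.

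Therefore every $E$ as in \eqref{eq:E} is semistable on $\ell_{s_1}$. By Lemma \ref{lem:last}, a subobject destabilizing it just above $s_1$ would have the class of $F(-k)$. But this class has $\ch_2+s\ch_1+d\ch_0=-m(s-s_1)<0$, so it does not destabilize. There are no walls in $(s_1,s_0]$, so $E\in M_s(v)$.

We obtain a surjective morphism $X\to M_s(v)$. It is also injective. Indeed, $\Hom(F(-k),\cO(-m)[1])=0$ by stability on $\ell_{s_1}$. So an isomorphism between two sheaves $E$ lifts to a non-zero map between the corresponding slope-stable sheaves $F$, which is an isomorphism.

Finally, $E$ has a resolution $0\to P_1\to P_0\to E\to0$ with
\begin{equation}\label{eq:res}
P_1=\cO(-m)\oplus\cO(-k-c),\qquad P_0=\cO(-k)^2\oplus\cO(1-k-c).
\end{equation}
Since line bundles have no intermediate cohomology, both maps $\Hom(P_1,P_0)\to\Hom(P_1,E)\to\Ext^1(E,E)$ are surjective. So the classifying map from an open subset of $\Hom(P_1,P_0)$ to $M_s(v)$ is surjective on tangent spaces. Hence $M_s(v)$ is smooth, and the bijection $X\to M_s(v)$ is an isomorphism.
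\end{proof}

\subsection{The virtual class}

\begin{definition}\label{def:I}
Let $d=k^2-k+c$. We put $I(k,1)=\binom{2k}3-2d$. For any $c\geq2$ and $k\geq c+2$, we let $I(k,c)$ be the coefficient of $\eta^3(z_1z_2)^{4c-4}$ in
$$
\Big(1-\frac{z_1}{z_2}\Big)\frac{(1-\eta z_1z_2)^{2d}}{(1-\eta)^{2k(2c-1)+2(c-1)(c-2)}}
\prod_{i=1}^2\frac{(1-\eta/z_i)^{2(c-1)^2+2}}{(1-z_i)^{2(k-c+1)}} .
$$
\end{definition}

\begin{proposition}\label{prop:integral}
We have $\DT_{d,e}=0$ for $e>e_0$, and $\DT_{d,e_0}=(-1)^{\binom{k-c-2}2}I(k,c)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:wall} and Proposition \ref{prop:moduli}, it remains to compute $\int_X\ctop(\Ob)\,\pt^{2d}$, where $\Ob$ is the bundle with fibers $\Ext^2(E,E)$. By Serre duality, $\Ob^\vee$ has fibers $\Ext^1(E,E(-4))$. Since $\Hom(E,E(-4))=0$, the resolution \eqref{eq:res} shows that the class of $\Ob^\vee$ is
$$
\Hom(P_1,P_0(-4))-\Hom(P_1,P_1(-4))-\Hom(P_0,P_0(-4))+\Hom(P_0,P_1(-4)).
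$$
(The resolution exists in families over the affine bundle on $X$ which parametrizes lifts of its entries, and passing to this bundle does not affect Chern classes.) Collecting terms, we find
$$
[\Ob^\vee]=W'\otimes\cO(\xi)+K'\otimes U ,
$$
where $W'$ and $K'$ have fibers $H^0(F(k-5))$ and $H^0(\cO_\Pi(c-4))$. The second summand is absent for $c\leq3$. The rank of $\Ob$ is congruent modulo $2$ to $h^0(\cO_\Pi(k-c-4))=\binom{k-c-2}2$. So we must show that
$$
\int_X\ctop(W'\otimes\cO(\xi))\,\ctop(K'\otimes U)\,\pt^{2d}=I(k,c).
$$

For a bundle $V$, write $c_V(u)=\sum_ic_i(V)u^{\rk V-i}$. The pushforward of $f(\xi)$ from $\PP(V)$ is the coefficient of $\xi^{-1}$ in $f(\xi)/c_V(\xi)$. If $u_1,u_2$ are the Chern roots of $U$, the pushforward of $f(u_1,u_2)$ from $\Gr(2,V)$ is the coefficient of $(u_1u_2)^{-1}$ in
$$
-\tfrac12(u_1-u_2)^2f(u_1,u_2)\big/\big(c_V(u_1)c_V(u_2)\big).
$$
Both expansions are at infinity. Hence the two Euler classes have the effect of replacing $W$ by $W-W'$ and $K$ by $K-K'$. Put $h(j)=2j^2+2$, which equals $h^0(\cO(j))-h^0(\cO(j-4))$ for $j\geq1$. By homogeneity we may set $\xi=1$.

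If $c=1$, then $c(R)=(1-H)^{-1}$, $W-W'=h(k-1)R-h(k-2)$ and $\pt=\xi^2+\xi H+H^2$. The integral is the coefficient of $H^3$ in
$$
(1+H+H^2)^{2d}(1-H)^{h(k-1)}=(1-H^3)^{2d}(1-H)^{-(2k-2)},
$$
which is $\binom{2k}3-2d$.

If $c\geq2$, then by \eqref{eq:univ}
\begin{equation}\label{eq:classes}
\begin{aligned}
K-K'&=h(c)-h(c-1)\,\cO(-H),\\
W-W'&=h(k-1)\,U+h(k-c)\,\cO(H)-h(k-c-1),\\
\pt&=(\xi+u_1)(\xi+u_2)+H(\xi+u_1+u_2).
\end{aligned}
\end{equation}
So the integral is the residue, in the region $|H|\ll|u_i|\ll1$, of
$$
-\frac{(u_1-u_2)^2}2\cdot\frac{\big((1+u_1)(1+u_2)(1+H)-u_1u_2H\big)^{2d}}{H^4(1+H)^{h(k-c)}}
\prod_{i=1}^2\frac{(u_i-H)^{h(c-1)}}{u_i^{h(c)}(1+u_i)^{h(k-1)}}\;du_1\,du_2\,dH .
$$
Substitute $u_i=z_i/(1-z_i)$ and $H=\eta/(1-\eta)$, and use the symmetry in $z_1,z_2$ to replace $-\frac12(z_1-z_2)^2$ by $z_1z_2-z_1^2$. The result is the coefficient in Definition \ref{def:I}.
\end{proof}

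\section{A count on a quartic surface and the sign of the BPS numbers}\label{sec:5}

The formula for $I(k,c)$ is an alternating sum, and it does not show that $I(k,c)$ is positive. In this section we prove positivity geometrically, for all $c\geq2$ and $k\geq c+2$.

\subsection{The enumerative meaning of $I(k,c)$}
Fix a smooth quartic surface $S\subset\PP^3$ whose Picard group is generated by $\cO_S(1)$. Every curve on $S$ is cut out by a form, every plane section is integral, and $h^0(\cO_S(j))=h(j)$ for $j\geq1$.

Let $\Lambda(k,c)$ be the tower obtained by repeating on $S$ the construction of $X$. A point of $\Lambda(k,c)$ consists of a plane section $D=\{L=0\}$, a $2$-dimensional subspace $\langle B_1,B_2\rangle\subset H^0(\cO_D(c))$, and a non-zero section of $F(k-1)$ up to scale. Here $F$ is the torsion-free sheaf on $S$ defined by \eqref{eq:F}. We represent such a point by a matrix of forms on $S$,
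$$
\Phi=\begin{pmatrix}A_1&B_1\\A_2&B_2\\f&L\end{pmatrix},\qquad \deg A_i=k-1,\quad\deg f=k-c,
$$
whose first column is not a multiple of the second. The matrix is defined up to invertible row and column operations respecting the degrees.

The two bundles defining this tower have the classes $K-K'$ and $W-W'$ of \eqref{eq:classes}. So $\Lambda(k,c)$ is smooth and projective of dimension $4d$, and the computation in Proposition \ref{prop:integral} gives
$$
I(k,c)=\int_{\Lambda(k,c)}\pt^{2d}.
$$
Let $Z_\Phi\subset S$ be the locus where $\Phi$ has rank at most one. By the Thom-Porteous formula \cite[Theorem 14.4]{Ful}, $\pt$ is the class of the degeneracy locus $\{\Phi:p\in Z_\Phi\}$ for $p\in S$. A \emph{solution} for $\mathbf p=(p_1,\dots,p_{2d})\in S^{2d}$ is a point $\Phi\in\Lambda(k,c)$ such that all $p_i$ lie in $Z_\Phi$.

\begin{lemma}\label{lem:enum}
For general $\mathbf p$ there are finitely many solutions. They avoid any given proper closed subset of $\Lambda(k,c)$, and $I(k,c)$ is their number counted with positive multiplicities. Moreover, $I(k,c)>0$ as soon as some $\mathbf p$ has an isolated solution.
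\end{lemma}

\begin{proof}
We first show that $Z_\Phi$ is finite for every solution $\Phi$ for a general $\mathbf p$. Suppose that it is infinite, and consider the minors $G_i=fB_i-LA_i$, of degree $k$.

If $G_1,G_2$ are linearly independent, then they have a common factor of degree $j$ with $1\leq j\leq k-1$. This factor vanishes at no more than $2j^2+1$ of the general points. The residual pencil has no more than $2(k-j)^2$ of them as base points. So $Z_\Phi$ contains at most $2(k-1)^2+3$ of the points.

If they are dependent, we may assume that $G_1=0$. Since $D$ is integral and $B_1|_D\neq0$, the form $L$ divides $f$. After a column operation, $f=0$, and then $A_1=0$ and $A_2\neq0$. So $Z_\Phi\subset\{LA_2=0\}$ contains at most $2(k-1)^2+4$ of the points. Both bounds are less than $2d$, a contradiction.

Let $\cI\subset\Lambda(k,c)\times S^{2d}$ be the locus of solutions. It is an intersection of $2d$ degeneracy loci of expected codimension two, so all its components have dimension at least $4d$. The open part of $\cI$ where $Z_\Phi$ is finite is quasi-finite over $\Lambda(k,c)$. Hence this part has dimension at most $4d$, and its portion over a proper closed subset has smaller dimension. This proves finiteness and the avoidance statement. The intersection is then proper, so its multiplicities are positive \cite[Section 7.1 and Theorem 14.4]{Ful}. Finally, a component of $\cI$ through a point which is isolated in its fiber over $S^{2d}$ dominates $S^{2d}$, for dimension reasons.
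\end{proof}

\subsection{Specialization to a plane section}

\begin{theorem}\label{thm:pos}
We have $I(k,c)>0$ for all $c\geq2$ and $k\geq c+2$.
\end{theorem}

\begin{proof}
By Example \ref{ex:base}, $I(4,2)=12012$. So it suffices to prove the two implications
$$
I(k,2)>0\ \Longrightarrow\ I(k+1,2)>0,\qquad I(k,c)>0\ \Longrightarrow\ I(k+1,c+1)>0 .
$$
In both cases we start with a general $\mathbf p$ and a solution $\Phi$, which is a general point of $\Lambda(k,c)$ by Lemma \ref{lem:enum}. We then choose a general plane section $D'=\{L'=0\}$, which is a smooth curve of genus $3$ avoiding $\mathbf p$. We add to $\mathbf p$ a set $\mathbf p'$ of general points of $D'$, and exhibit an isolated solution for $\mathbf p\cup\mathbf p'$.

\medskip
\textbf{From $(k,2)$ to $(k+1,2)$.}
Here $\mathbf p'$ has $4k$ points. Since $\Phi$ is general, $F$ is locally free, and the pencil of conics $\langle B_1,B_2\rangle$ in the plane $L=0$ has finitely many reducible members.

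We claim that the bundle $F|_{D'}$, of degree $4$, is semistable. Otherwise it has a line bundle quotient $N$ of degree at most $1$. This quotient is given by $t_1,t_2\in H^0(N)$ and $t_3\in H^0(N(1))$ with $B_1t_1+B_2t_2+Lt_3=0$, and $t_1,t_2$ are not both zero. As $h^0(N)\leq1$, we may assume that $t_2=0$. The section $t_1$ has at most one zero, so $B_1$ vanishes at three of the four collinear points of $D\cap D'$. Hence the conic $B_1$ contains the line $L=L'=0$. This is impossible for general $L'$.

The bundle $F(k)|_{D'}(-\mathbf p')$ is thus a general twist, with Euler characteristic zero, of a semistable bundle of rank two. By Raynaud's theorem \cite[Corollaire 1.7.4]{Ray}, it has no non-zero sections. The same holds for all sheaves near $F$.

Multiplying the first column of $\Phi$ by $L'$ gives a solution $\Phi'$ for $\mathbf p\cup\mathbf p'$. For any nearby solution, the section vanishes on $\mathbf p'$, hence on $D'$. So it is $L'$ times a solution for $\mathbf p$. There are finitely many of these, and therefore $\Phi'$ is isolated.

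\medskip
\textbf{From $(k,c)$ to $(k+1,c+1)$.}
Here $\mathbf p'$ has $4k+2=h^0(\cO_{D'}(k+1))$ points. Multiplying the first two rows of $\Phi$ by $L'$ gives a solution $\Phi'$ for $\mathbf p\cup\mathbf p'$. Consider a nearby solution, with entries again denoted by $A_i,B_i,f,L$. By generality, $L,L',f$ have no common zero on $S$. So they form a regular sequence in the homogeneous coordinate ring of $S$.

The minors $fB_i-LA_i$ have degree $k+1$ and vanish on $\mathbf p'$, so they are divisible by $L'$. Hence $B_i\in(L,L')$. After a row operation, $L'$ divides $B_i$, and then it also divides $A_i$. Dividing the first two rows by $L'$ gives one of the finitely many solutions for $\mathbf p$. Therefore $\Phi'$ is isolated.
\end{proof}

\subsection{The last BPS number}

\begin{theorem}\label{thm:main}
Let $k\geq5$, $1\leq c\leq k/4$, $d=k^2-k+c$ and $G=\frac12\big((2k-5)d+c^2\big)+1$. Then $n_{g,d}=0$ for $g>G$, and
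$$
(-1)^{\binom{k-c-2}2}\,n_{G,d}=I(k,c)>0 .
$$
\end{theorem}

\begin{proof}
Note that $2d-e_0=1-G$. By Proposition \ref{prop:integral},
$$
Z_d(q)=(-1)^{\binom{k-c-2}2}I(k,c)\,q^{1-G}+O(q^{2-G}).
$$
By \eqref{eq:mnop}, $C_d-Z_d$ is a linear combination of products $Z_{d_1}\cdots Z_{d_l}$ with $l\geq2$ and $\sum d_i=d$. Consider integers $e_i$ with $\DT_{d_i,e_i}\neq0$. If $d_i\leq k^2-k$, then $e_i\leq d_i^{3/2}<md_i/2$ by \eqref{eq:rough}. Otherwise $d_i=k^2-k+c'$ with $1\leq c'<c$. This happens for at most one $i$, and then $e_i\leq(md_i+c'^2)/2$ by Proposition \ref{prop:integral}. In all cases $\sum e_i<e_0$, so every such product is $O(q^{2-G})$.

Hence $C_d$ and $Z_d$ agree through order $q^{1-G}$. The lowest term of $C_d$ is $n_{g,d}\,q^{1-g}$, where $g$ is the largest genus with $n_{g,d}\neq0$. This gives the vanishing and the formula. Positivity is clear for $c=1$, and it is Theorem \ref{thm:pos} for $c\geq2$.
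\end{proof}

\begin{corollary}\label{cor:neg}
In the situation of Theorem \ref{thm:main}, $n_{G,d}$ is negative if and only if $k-c\equiv0$ or $1\pmod4$. The corresponding degrees $d$ form a set of natural density $1/16$. In particular, $n_{54,21}=-78$.
\end{corollary}

\begin{proof}
The number $\binom j2$ is odd exactly when $j\equiv2$ or $3\pmod4$. Among the $2k-1$ degrees with $(k-1)^2<d\leq k^2$, exactly $k/8+O(1)$ satisfy the stated conditions. The last assertion is the case $(k,c)=(5,1)$.
\end{proof}

\appendix
\section{Some computations}\label{sec:app}

\begin{example}\label{ex:base}
We compute $I(4,2)$, the initial value in Theorem \ref{thm:pos}. It is the coefficient of $\eta^3(z_1z_2)^4$ in
$$
\Big(1-\frac{z_1}{z_2}\Big)\frac{(1-\eta z_1z_2)^{28}}{(1-\eta)^{24}}\prod_{i=1}^2\frac{(1-\eta/z_i)^4}{(1-z_i)^6}.
$$
Let $\chi_\lambda$ be the Schur polynomials in $z_1^{-1},z_2^{-1}$. Modulo $\eta^4$,
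\begin{align*}
\textstyle\prod_i(1-\eta/z_i)^4&=1-4\chi_1\eta+(6\chi_2+10\chi_{11})\eta^2-(4\chi_3+20\chi_{21})\eta^3,\\
(1-\eta)^{-24}&=1+24\eta+300\eta^2+2600\eta^3 .
\end{align*}
Put $[i,j]=\binom{i+5}5\binom{j+5}5-\binom{i+6}5\binom{j+4}5$. The coefficient of $(z_1z_2)^j$ in $(1-z_1/z_2)\,\chi_\lambda\prod_i(1-z_i)^{-6}$ is $[j+\lambda_1,j+\lambda_2]$. We need the values
$$
\begin{array}{llll}
{[1,1]}=15,&[2,2]=105,&[3,2]=420,&[3,3]=490,\\
{[4,3]}=1764,&[5,3]=4410,&[4,4]=1764,&[5,4]=5880,\\
{[6,4]}=13860,&[7,4]=27720,&[5,5]=5292,&[6,5]=16632.
\end{array}
$$
Expanding $(1-\eta z_1z_2)^{28}$ gives $I(4,2)=J_0-28J_1+378J_2-3276J_3$, where
\begin{align*}
J_0&=2600[4,4]-1200[5,4]+24\big(6[6,4]+10[5,5]\big)-4[7,4]-20[6,5]=352800,\\
J_1&=300[3,3]-96[4,3]+6[5,3]+10[4,4]=21756,\\
J_2&=24[2,2]-4[3,2]=840,\\
J_3&=[1,1]=15 .
\end{align*}
Hence $I(4,2)=352800-609168+317520-49140=12012$.
\end{example}

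\begin{example}
For $c=1$, Theorem \ref{thm:main} gives the following last non-zero BPS numbers.
$$
\begin{array}{c|rrrrr}
k&5&6&7&8&9\\\hline
d&21&31&43&57&73\\
G&54&110&195&315&476\\
n_{G,d}&-78&-158&278&446&-670
\end{array}
$$
\end{example}

\end{document}
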